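\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\def\Real{\mathbb R}
\def\opt{\mathrm{opt}}
\def\df{\mathrm{def}}
\def\LP{\mathrm{LP}}
\def\oc{\text{OuterCover}}
\def\place{\text{Place}}

\begin{document}
\title{A Constant-Factor Approximation for Fault-Tolerant Relay Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the fault-tolerant relay placement problem, the input is a set $X$ of sensors in $\Real^d$ and an integer $k$. Two devices can communicate if they are at most unit distance apart. We may place relays anywhere, and must ensure that every two sensors are joined by $k$ internally vertex-disjoint paths. The aim is to use as few relays as possible. The best approximation ratio that follows from earlier work is $O(k^2)$, even in the plane. We give a polynomial-time algorithm whose ratio is a constant depending only on $d$. The guarantee holds for every norm, and also when relays can reach each other over a longer range.
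\end{abstract}

\section{Introduction}

We first define the problem. The input consists of a set $X$ of at least two points in $\Real^d$ (the \emph{sensors}), an integer $k\ge 1$, and a number $R\ge 1$. A \emph{placement} is a finite multiset $Y$ of points (the \emph{relays}). The network $G(X,Y)$ has a node for each sensor and each relay. Two nodes are adjacent if their distance is at most $1$, or if both are relays and their distance is at most $R$. The placement is \emph{feasible} if every two sensors are joined in $G(X,Y)$ by $k$ internally vertex-disjoint paths, where an edge counts as one path. We seek a feasible placement with the fewest relays, and call this the \emph{$k$-connected relay placement} problem ($k$-RP).

An algorithm has ratio $\rho$ if it always uses at most $\rho$ times the optimal number of relays. We regard $d$ as fixed, and polynomial time means polynomial in $k$ and the input size. Far-apart sensors may need exponentially many relays, so the output is written as a list of points and of segments carrying evenly spaced relays.

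The most studied case is $R=1$, where the network is a unit disk graph. It is also known as $k$-connectivity with a minimum number of Steiner points. We let relays share a position with other nodes; forbidding this costs only a constant factor (Section~\ref{sec:conc}).

\subsection{Related Work}

For $k=R=1$ in the plane, Lin and Xue~\cite{LX} proved NP-hardness and gave a $5$-approximation. Better ratios followed; see Cohen and Nutov~\cite{CN}. For $k=2$, constant ratios were obtained by Kashyap, Khuller and Shayman~\cite{KKS} and by Calinescu~\cite{Cal}. For general $R$, constant ratios are known for $k=1$~\cite{LlX,EFMPS} and $k=2$~\cite{ZXM}, and Efrat et al.~\cite{EFMPS} ruled out an approximation scheme when $R$ is part of the input, unless P${}={}$NP.

For general $k$ and $R=1$, the known bounds are polynomial in $k$. Let $\sigma$ be the ratio achievable for the minimum-cost $k$-connected spanning subgraph problem. Bredin, Demaine, Hajiaghayi and Rus~\cite{BDHR} gave ratio $O(k^4\sigma)$ for a stricter variant, in which the relays must be $k$-connected too. Kamma and Nutov~\cite{KN} gave ratio $O(k^2\sigma)$ for $k$-RP. It was recently shown that $\sigma\le 23$~\cite{kCS}, which brings their bound to $O(k^2)$. As far as we know, nothing better has been proved, even in the plane. This article asks whether the dependence on $k$ can be removed altogether.

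The algorithms of \cite{BDHR,KN} treat a chain of relays as an edge between two sensors, and then solve a problem with edge costs. This accounting loses a factor that grows with $k$, however well the edge problem is solved. For example, let $X$ be $k\ge 2$ sensors very close together. One relay is enough. But each sensor has only $k-1$ neighbors, so at least $k/2$ new edges are needed.

For edge costs, the basic tool is Jain's iterative rounding~\cite{Jain}, which relies on uncrossing. Two vertex cuts cannot be uncrossed when a side of one lies inside the separator of the other. Jackson and Jord\'an~\cite{JJ} studied graphs in which this does not occur. Cheriyan and V\'egh~\cite{CV} showed that iterative rounding works in such graphs, and that a graph with many more than $k$ vertices can be put in this form cheaply. Their result does not apply to $k$-RP directly, since it also pays for edges.

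\subsection{Our Results}

We give an algorithm for $k$-RP with ratio $15\cdot 39^d$, for all $k$ and $R$ and in every norm (Theorem~\ref{thm:main}). The constant is not optimized, and for small $k$ the earlier algorithms are better.

One step of our algorithm loosely follows the \emph{outer cover} method that Bhowmick, Varadarajan and Xue~\cite{BVX} devised for multi-covering clients with disks. They showed that the coverage of all the clients served by one ball can be raised by one by enlarging a constant number of disks, whatever the number of clients and the value of $k$. It then suffices to find balls that serve every client and can be charged to the optimum. Following Charikar and Panigrahy~\cite{CP}, they choose disjoint balls greedily and triple them.

We choose balls in a similar way, with vertex cuts in the role of clients. A constant number of relays in a ball of constant radius strengthens every cut that has sensors on both sides in that ball. An arbitrary cut cannot be charged to such a ball, because the optimum may repair it far away. However, after a cheap preprocessing step, any cut with fewer than $k$ sensors on one side is confined to a constant-radius ball. An outer cover repairs all of these cuts (Section~\ref{sec:oc}).

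The remaining cuts have two large sides, so they uncross as in~\cite{JJ,CV}. To avoid the loss in the example above, we attach chains of relays to whole cliques of nearby sensors. The remaining task becomes an edge-connectivity problem on these cliques, and we solve it by iterative rounding (Section~\ref{sec:algo}). In Section~\ref{sec:ratio} we compare its linear program with the optimal placement by mapping the latter into a tree.

\section{Preliminaries}
\label{sec:prelim}

Fix a norm. We write $|pq|$ for distance and $D(p,r)$ for the closed ball of radius $r$ about $p$. Comparing volumes shows that
\begin{equation}\label{eq:pack}
\text{a ball of radius $r$ holds at most $(1+2r/s)^d$ points with pairwise distances greater than $s$.}
\end{equation}
Let $Y^*$ be an optimal placement for the input, and let $\opt=|Y^*|$. The \emph{sensor graph} is $G(X,\varnothing)$. We write $N[v]$ and $N[A]$ for closed neighborhoods in it.

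\paragraph{Groups and links.}
Choose a maximal set $\Gamma\subseteq X$ of \emph{centers} with pairwise distances greater than $1/2$. Assign each sensor $v$ to a center $g(v)$ within distance $1/2$. The sensors assigned to one center form its \emph{group}, which is a clique. By (\ref{eq:pack}), any point is within distance $3/2$ of at most $7^d$ centers. Hence a relay is adjacent to sensors of at most $7^d$ groups.

A \emph{link} is a pair $gh$ of distinct centers. To \emph{build} it is to place
\[ c(gh)=1+\lceil |gh|/R\rceil \]
new relays evenly on the segment from $g$ to $h$, with one at each end. These relays form a path. The cost $c(F)$ of a multiset $F$ of links is the number of relays needed to build all its members. A \emph{cut} is a nonempty proper subset $U$ of $\Gamma$. Let $\delta(U)$ be the set of links with exactly one end in $U$, and let $\deg_F(U)$ count the members of $F$ in $\delta(U)$, with multiplicity.

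\paragraph{Separations.}
A \emph{separation} is a pair $(A,B)$ of disjoint nonempty sets of sensors such that no sensor of $A$ is adjacent to a sensor of $B$. Its \emph{separator} is $X\setminus(A\cup B)$, and its \emph{deficiency} is
\[ \df(A,B)=k-|X\setminus(A\cup B)|=k-|X|+|A|+|B|. \]
It is \emph{deficient} if this number is positive. A cut $U$ \emph{respects} $(A,B)$ if $g(a)\in U$ for all $a\in A$ and $g(b)\notin U$ for all $b\in B$. Since groups are cliques, every separation is respected by some cut. The \emph{requirement} $f(U)$ is the largest deficiency of a deficient separation that $U$ respects, or $0$ if there is none. Thus $f(U)=f(\Gamma\setminus U)$ and $0\le f(U)\le k$.

The next two lemmas relate separations to placements.

\begin{lemma}\label{lem:paths}
Let $Y$ be feasible and let $(A,B)$ be deficient. Then $G(X,Y)$ contains $\df(A,B)$ vertex-disjoint paths of relays, each starting at a neighbor of $A$ and ending at a neighbor of $B$.
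\end{lemma}

\begin{proof}
Take $k$ internally disjoint paths from a sensor of $A$ to a sensor of $B$. At least $\df(A,B)$ of them avoid the separator. On each of these, some sensor of $A$ is followed by a sensor of $B$ with only relays in between. The two sensors are not adjacent, so this run of relays is nonempty. Runs from different paths are disjoint.
\end{proof}

\begin{lemma}\label{lem:feas}
Suppose that $|X|\ge k+1$ and that $\deg_F(U)\ge f(U)$ for every cut $U$. Then building $F$ gives a feasible placement.
\end{lemma}

\begin{proof}
Let $G$ be the resulting network. First let $u,v$ be non-adjacent sensors, and suppose that deleting a set $Z$ of fewer than $k$ other nodes separates them. Call a node \emph{reached} if it lies in the component of $u$ in $G-Z$. Let $A$ be the set of reached sensors and let $B=X\setminus(A\cup Z)$. Then $(A,B)$ is a separation of deficiency $k-|Z\cap X|$.

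For a center $g$, let $K_g$ consist of its group together with the relays placed at $g$ as ends of links. This is a clique. Let $U$ be the set of centers $g$ such that $K_g$ has a reached node. For $g\in U$, every node of $K_g\setminus Z$ is reached, so $U$ respects $(A,B)$. Every link of $F$ in $\delta(U)$ has a relay in $Z$, since otherwise both of its end relays would be reached. Hence
\[ |Z|\ge |Z\cap X|+\deg_F(U)\ge |Z\cap X|+\df(A,B)=k, \]
a contradiction. By Menger's theorem, $u$ and $v$ are joined by $k$ internally disjoint paths.

Now let $u,v$ be adjacent sensors with fewer than $k$ such paths. Then some set $Z$ of at most $k-2$ other nodes separates them in $G-uv$. As $|X|\ge k+1$, there is a sensor $w\notin Z\cup\{u,v\}$. In $G-uv-Z$ it is disconnected from $u$ or from $v$, say from $v$. Then $w$ and $v$ are non-adjacent, and $Z\cup\{u\}$ separates them in $G$. This contradicts the first case.
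\end{proof}

\paragraph{A minimum cut computation.}
Given nonnegative weights $z$ on the links and non-adjacent sensors $a,b$, we will need to minimize
\begin{equation}\label{eq:mincut}
|X\setminus(A\cup B)|+z(\delta(U))
\end{equation}
over separations $(A,B)$ with $a\in A$ and $b\in B$, and cuts $U$ that respect them. Form a digraph whose nodes are the centers and two new nodes $v^-,v^+$ for each sensor $v$. The arc $v^-\to v^+$ has capacity $1$. The arcs $v^+\to g(v)$ and $g(v)\to v^-$ have infinite capacity, as does $v^+\to w^-$ whenever $v,w$ are adjacent. Each link $e$ gives two opposite arcs of capacity $z_e$.

Consider a node set $Z$ that contains $a^+$, omits $b^-$, and has finite outgoing capacity. It determines
\[ A=\{v: v^+\in Z\},\qquad B=\{v: v^-\notin Z\},\qquad U=Z\cap\Gamma. \]
This is a bijection onto the triples over which we minimize, and the outgoing capacity of $Z$ equals (\ref{eq:mincut}). So one maximum flow computation suffices.

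\section{OuterCover: Algorithm to repair the small separations}
\label{sec:oc}

Call a separation $(A,B)$ \emph{small} if it is deficient and $\min(|A|,|B|)<k$. In this section we find links of cost $O(\opt)$ that repair all small separations. We first enlarge the sensor set so that these separations become local.

\subsection{Padding the Instance}

A \emph{copy} of a center is a new sensor at the same position, placed in the same group. (Coincident nodes are also used in~\cite{BDHR}.) We add copies in two steps.
\begin{enumerate}
\item For each center $g$, let $m_g$ be the smallest degree, in the input sensor graph, of a sensor in its group. Add $\max(0,k-m_g)$ copies of $g$.
\item If the sensor graph is disconnected, choose one center in each component and add $k$ further copies of it.
\end{enumerate}
Copies neither merge components nor create new ones. The padded instance therefore has two properties.
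\begin{itemize}
\item[(P1)] Every sensor has at least $k$ neighbors in the sensor graph. In particular, there are at least $k+1$ sensors.
\item[(P2)] The sensor graph is connected, or each of its components has more than $2k$ sensors.
\end{itemize}

\begin{claim}\label{cl:pad}
At most $2\cdot 7^d\,\opt$ copies are added, and $Y^*$ is feasible for the padded instance. Any feasible placement for the padded instance, together with a relay at the position of each copy, is feasible for the input.
\end{claim}

\begin{proof}
Every input sensor has at least $k$ neighbors in $G(X,Y^*)$. So at least $k-m_g$ relays of $Y^*$ are adjacent to the group of $g$. If the sensor graph is disconnected, each component and its complement form a separation of deficiency $k$. By Lemma~\ref{lem:paths}, at least $k$ relays of $Y^*$ are then adjacent to each component. A relay is adjacent to at most $7^d$ groups, and hence to at most $7^d$ components. Thus each step adds at most $7^d\,\opt$ copies.

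Suppose $Y^*$ is feasible and we add one copy $u'$ of a sensor $u$. Paths from $u'$ to a sensor $v\ne u$ are obtained from those between $u$ and $v$ by changing the first node. The sensors $u$ and $u'$ have at least $k$ common neighbors. So $Y^*$ stays feasible. Finally, turning a copy into a relay destroys no edge, because $R\ge 1$.
\end{proof}

From now on, $X$ denotes the padded set, and separations and $f$ refer to it.

\begin{claim}\label{cl:local}
If $(A,B)$ is deficient and $|A|<k$, then there are $a\in A$ and $b\in B$ with $A\subseteq D(a,2)$ and $|ab|\le 3$.
\end{claim}

\begin{proof}
Let $S$ be the separator. Then $|S|\le k-1$ and $N[A]\subseteq A\cup S$, so $|N[A]|\le 2k-2$. By (P1), the closed neighborhoods of any two sensors of $A$ intersect. Hence $A$ has diameter at most $2$.

The set $N[A]$ misses $B$, so by (P2) it is not a union of components. Thus some $v\in N[A]$ is adjacent to some $w\notin N[A]$. The set $N[w]$ misses $A$ and has more than $|S|$ elements, so it contains a sensor $b\in B$. Choose $a\in A$ with $v\in N[a]$. Then $|ab|\le |av|+|vw|+|wb|\le 3$.
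\end{proof}

\subsection{Choosing the Balls}

The \emph{demand} $q(a)$ of a sensor $a$ is the largest deficiency of a deficient separation $(A,B)$ with
\[ a\in A\subseteq D(a,2)\qquad\text{and}\qquad B\cap D(a,3)\ne\varnothing, \]
or $0$ if there is none. To compute it, try every sensor $b\in D(a,3)\setminus N[a]$ and minimize (\ref{eq:mincut}) with $z=0$. The condition $A\subseteq D(a,2)$ is enforced by adding an infinite-capacity arc $v^+\to b^-$ for each sensor $v\notin D(a,2)$.

Algorithm~\ref{alg:oc} picks disjoint balls in order of demand and triples them. For each unit of demand, it then joins all the groups that meet the tripled ball.

\begin{algorithm}[ht]
\caption{$\oc(X,k)$}\label{alg:oc}
\begin{algorithmic}[1]
\STATE $I\leftarrow\varnothing$, $F_0\leftarrow\varnothing$.
\FORALL{sensors $a$ with $q(a)>0$, in non-increasing order of $q(a)$}
  \IF{$|aa'|>6$ for every $a'\in I$}
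    \STATE Add $a$ to $I$.
    \STATE Let $T_a$ be the star of links from $g(a)$ to every other center whose group meets $D(a,9)$.
    \STATE Add $q(a)$ copies of $T_a$ to $F_0$.
  \ENDIF
\ENDFOR
\RETURN $F_0$.
\end{algorithmic}
\end{algorithm}

Let $U$ respect a small separation $(A,B)$. By symmetry we may assume $|A|<k$. Take $a,b$ from Claim~\ref{cl:local}, so that $q(a)\ge\df(A,B)$. By the greedy rule, some $a'\in I$ (possibly $a$ itself) has $|aa'|\le 6$ and $q(a')\ge q(a)$. Both $a$ and $b$ lie in $D(a',9)$. The star $T_{a'}$ thus connects $g(a)\in U$ to $g(b)\notin U$, so it has a link in $\delta(U)$. It follows that $\deg_{F_0}(U)\ge q(a')\ge\df(A,B)$.

\subsection{Cost of the Outer Cover}

Let $a\in I$, and apply Lemma~\ref{lem:paths} to a separation attaining $q(a)$. It gives $q(a)$ relays of $Y^*$ that are adjacent to a subset of $D(a,2)$, and hence lie in $D(a,3)$. The balls $D(a,3)$ with $a\in I$ are pairwise disjoint, so
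\[ \sum_{a\in I}q(a)\le\opt. \]
The centers of $T_a$ lie in $D(a,19/2)$, and by (\ref{eq:pack}) there are at most $39^d$ of them. Each link of $T_a$ has length at most $10$ and so costs at most $11$. We have proved the following.

\begin{lemma}\label{lem:oc}
In polynomial time, $\oc(X,k)$ returns a multiset $F_0$ of links with $c(F_0)\le 11\cdot 39^d\,\opt$. If a cut $U$ respects a small separation $(A,B)$, then $\deg_{F_0}(U)\ge\df(A,B)$.
\end{lemma}

\section{Computing a placement for the $k$-RP problem}
\label{sec:algo}

We now extend $F_0$ until it meets every requirement. For a multiset $F\supseteq F_0$, put $f_F(U)=f(U)-\deg_F(U)$, and call $U$ \emph{open} if $f_F(U)>0$. Let $\LP(F)$ be the optimal value of
\begin{equation}\label{eq:lp}
\min\ \sum_e c(e)\,x_e\qquad\text{subject to}\qquad x(\delta(U))\ge f_F(U)\ \text{ for all open $U$},\qquad x\ge 0.
\end{equation}
There is one variable for each link. Algorithm~\ref{alg:main} rounds this program iteratively.

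\begin{algorithm}[ht]
\caption{$\place(X,k,R)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Form the groups and pad the instance.
\STATE $F\leftarrow\oc(X,k)$.
\WHILE{some cut is open}
  \STATE Compute an optimal extreme point $x$ of (\ref{eq:lp}).
  \STATE Choose a link $e$ with $x_e\ge 1/2$ and add one copy of it to $F$.\label{line:half}
\ENDWHILE
\STATE Build the links of $F$, and place a relay at the position of each sensor added by padding.
\end{algorithmic}
\end{algorithm}

We must show that the link in line~\ref{line:half} exists. The outer cover makes this possible, through the next lemma. Two cuts $U,W$ \emph{cross} if all four of $U\cap W$, $U\setminus W$, $W\setminus U$ and $\Gamma\setminus(U\cup W)$ are nonempty.

\begin{lemma}\label{lem:skew}
Let $F\supseteq F_0$, and let $U,W$ be open cuts that cross. Then at least one of the following holds:
\begin{align*}
f_F(U)+f_F(W)&\le f_F(U\cap W)+f_F(U\cup W),\\
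f_F(U)+f_F(W)&\le f_F(U\setminus W)+f_F(W\setminus U).
\end{align*}
\end{lemma}

\begin{proof}
Let $(A,B)$ and $(A',B')$ be deficient separations attaining $f(U)$ and $f(W)$. Both cuts are open, so by Lemma~\ref{lem:oc} neither separation is small. Thus each of $A,B,A',B'$ has at least $k$ sensors, while both separators have fewer than $k$. So each of $A,B$ meets $A'\cup B'$, and each of $A',B'$ meets $A\cup B$. Consequently, either $A\cap A'$ and $B\cap B'$ are both nonempty, or $A\cap B'$ and $B\cap A'$ are both nonempty.

In the first case, $(A\cap A',\,B\cup B')$ is a separation respected by $U\cap W$, and $(A\cup A',\,B\cap B')$ is a separation respected by $U\cup W$. The sizes of their four sides add up to $|A|+|B|+|A'|+|B'|$, so their deficiencies add up to $f(U)+f(W)$. Hence
\[ f(U)+f(W)\le f(U\cap W)+f(U\cup W). \]
The first inequality follows because $\deg_F$ is submodular. In the second case, apply the same argument to $U$ and $\Gamma\setminus W$, with $(B',A')$ in place of $(A',B')$. As $f_F$ is unchanged by taking complements, this gives the second inequality.
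\end{proof}

The next two lemmas are due in substance to Jain~\cite{Jain}, and the counting argument is that of Nagarajan, Ravi and Singh~\cite{NRS}. We include proofs because Lemma~\ref{lem:skew} covers only open cuts. For nonnegative weights $y$ on the open cuts, the \emph{load} of a link $e$ is $\sum_{U:\,e\in\delta(U)}y_U$, and the \emph{value} of $y$ is $\sum_U y_Uf_F(U)$. A family of sets is \emph{laminar} if any two members are disjoint or nested.

\begin{lemma}\label{lem:uncross}
Let $F\supseteq F_0$. For any nonnegative weights $y$ on the open cuts, there are such weights $y'$ with laminar support, no smaller value, and no larger load on any link.
\end{lemma}

\begin{proof}
The weightings with no smaller value and no larger loads than $y$ form a nonempty compact set. Choose $y'$ in it with the least total load. Suppose two cuts $U,W$ in its support cross, and let $\varepsilon=\min(y'_U,y'_W)$. Subtract $\varepsilon$ from $y'_U$ and $y'_W$. Take a valid inequality from Lemma~\ref{lem:skew}, and add $\varepsilon$ to the weight of each open cut on its right side.

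The value does not fall, since any omitted cut has $f_F\le 0$. No load rises. Moreover, some load falls: that of a link between $U\setminus W$ and $W\setminus U$ for the first inequality, and that of a link between $U\cap W$ and $\Gamma\setminus(U\cup W)$ for the second. This contradicts the choice of $y'$, so no two cuts in the support cross. Now fix a center, and move the weight of each cut containing it to the complementary cut. Loads and value are unchanged, and the support becomes laminar.
\end{proof}

\begin{lemma}\label{lem:half}
If $F\supseteq F_0$ and some cut is open, then every extreme point $x$ of (\ref{eq:lp}) has a coordinate $x_e\ge 1/2$.
\end{lemma}

\begin{proof}
Let $E\neq\varnothing$ be the support of $x$, and let $\chi_U\in\Real^E$ be the indicator vector of $\delta(U)\cap E$. Call an open cut \emph{tight} if $x(\delta(U))=f_F(U)$. As $x$ is an extreme point, the vectors $\chi_U$ of tight cuts span $\Real^E$. So the cone they generate has nonempty interior.

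Let $y\ge 0$ be supported on tight cuts, and take $y'$ from Lemma~\ref{lem:uncross}. Then
\[ \sum_U y'_Uf_F(U)\le\sum_U y'_U\,x(\delta(U))\le\sum_U y_U\,x(\delta(U))=\sum_U y_Uf_F(U)\le\sum_U y'_Uf_F(U). \]
Equality holds throughout. Therefore $y'$ is supported on tight cuts and $\sum y'_U\chi_U=\sum y_U\chi_U$. The cone is thus covered by finitely many subspaces, each spanned by a laminar family of tight cuts. One of them must be all of $\Real^E$. We obtain a laminar family $\mathcal L$ of tight cuts whose vectors form a basis, so $|\mathcal L|=|E|$.

Suppose $x_e<1/2$ for all $e$. Each link $e=gh$ of $E$ pays $x_e$ to the smallest member of $\mathcal L$ containing $g$, pays $x_e$ to the smallest containing $h$, and pays $1-2x_e$ to the smallest containing both, whenever these members exist. A link of $E$ leaving a maximal member of $\mathcal L$ does not make its third payment. So the total paid is less than $|E|$.

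Let $U\in\mathcal L$ have children $U_1,\dots,U_t$, and put $\psi=\chi_U-\sum_i\chi_{U_i}$. Each coordinate $\psi_e$ is $1$, $-1$, $-2$ or $0$. In the first three cases $e$ pays $U$ the amounts $x_e$, $1-x_e$ and $1-2x_e$, respectively. In the last case it pays $0$ or $1$. So the income of $U$ differs by an integer from
\[ \psi\cdot x=f_F(U)-\sum_i f_F(U_i), \]
which is itself an integer. The income is positive, since $\psi\ne 0$ by linear independence. Hence every member of $\mathcal L$ receives at least $1$, and the total paid is at least $|E|$. This is a contradiction.
\end{proof}

It remains to check the running time and the output. A vector $x\ge 0$ violates a constraint of (\ref{eq:lp}) exactly when (\ref{eq:mincut}) is less than $k$ for some pair $a,b$, where $z_e$ is $x_e$ plus the multiplicity of $e$ in $F$. This gives a separation oracle, so an optimal extreme point can be found in polynomial time~\cite{GLS}. With $x=0$, the same oracle tests whether any cut is open.

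A link in the support of an extreme point lies in $\delta(U)$ for some open $U$, so it has fewer than $k$ copies in $F$. The loop therefore runs at most $k|\Gamma|^2$ times. When it ends, no cut is open. By (P1), Lemma~\ref{lem:feas} and Claim~\ref{cl:pad}, the output is feasible for the input sensors.

\section{Approximation Ratio}
\label{sec:ratio}

Padding and the outer cover have already been charged to $\opt$. We now bound the cost of the while loop, first by $\LP(F_0)$ and then by $\opt$.

\begin{lemma}\label{lem:round}
The links added in the while loop cost at most $2\,\LP(F_0)$.
\end{lemma}

\begin{proof}
Suppose an iteration adds $e$ to $F$. Decreasing $x_e$ by $\min(x_e,1)\ge 1/2$ gives a feasible solution to the next program. So $\LP(F+e)\le\LP(F)-c(e)/2$. Sum this over the iterations.
\end{proof}

Links end at centers, whereas the paths in $Y^*$ may branch anywhere. The next lemma shows that this freedom gains only a constant factor. It is similar in spirit to the parsimonious property of Goemans and Bertsimas~\cite{GB}.

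\begin{lemma}\label{lem:lp}
$\LP(F_0)\le 8\cdot 7^d\,\opt$.
\end{lemma}

\begin{proof}
We first condense $Y^*$ into a sparse multigraph $H$. Choose a maximal set of relays of $Y^*$ with pairwise distances greater than $R$, and call them \emph{hubs}. Assign each relay $p\in Y^*$ to a hub $\lambda(p)$ within distance $R$. The vertices of $H$ are the centers and the hubs. Each relay $p$ \emph{owns} the following edges:
\begin{itemize}
\item an edge from $\lambda(p)$ to each center within distance $3/2$ of $p$;
\item an edge from $\lambda(p)$ to each other hub within distance $2R$ of $p$.
\end{itemize}
By (\ref{eq:pack}), $H$ has at most $(7^d+5^d)\,\opt\le 2\cdot 7^d\,\opt$ edges. Let $d_H$ denote hop distance in $H$, which may be infinite. The ends of every edge are at most $3R$ apart. Hence, for distinct centers $g,h$,
\begin{equation}\label{eq:hop}
c(gh)\le 1+3\,d_H(g,h)\le 4\,d_H(g,h).
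\end{equation}

\begin{claim}\label{cl:walks}
For every cut $U$, there are $f(U)$ walks in $H$ from $U$ to $\Gamma\setminus U$, no two of which share an edge.
\end{claim}

\begin{proof}
Assume $f(U)>0$, and let $(A,B)$ attain it. Lemma~\ref{lem:paths} gives $f(U)$ disjoint paths of relays of $Y^*$. Let $p_1,\dots,p_t$ be one of them, with $p_1$ adjacent to $a\in A$ and $p_t$ adjacent to $b\in B$. Then $|p_1\,g(a)|\le 3/2$, $|p_t\,g(b)|\le 3/2$, and $|p_i\,\lambda(p_{i+1})|\le 2R$ for $i<t$. After consecutive repetitions are dropped,
\[ g(a),\ \lambda(p_1),\ \dots,\ \lambda(p_t),\ g(b) \]
is a walk from $U$ to $\Gamma\setminus U$ along edges owned by $p_1,\dots,p_t$. Different paths use different owners.
\end{proof}

By linear programming duality, $\LP(F_0)$ is the largest value of a weighting $y\ge 0$ of the cuts that are open for $F_0$ in which each link $e$ has load at most $c(e)$. By Lemma~\ref{lem:uncross}, some optimal $y$ has laminar support $\mathcal L$. Let $T$ be the tree of the family $\mathcal L\cup\{\Gamma\}$, in which the edge from $U\in\mathcal L$ to its parent has length $y_U$. We regard its edges as continuous segments, and write $d_T$ for distance in it.

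Map each center $g$ to the smallest set $\varphi(g)\in\mathcal L\cup\{\Gamma\}$ that contains it. Then $d_T(\varphi(g),\varphi(h))$ is the load of $gh$. By (\ref{eq:hop}), it is at most $4\,d_H(g,h)$. The following is the classical extension property of trees.

\begin{claim}\label{cl:extend}
The map $\varphi$ extends to the hubs so that $d_T(\varphi(u),\varphi(v))\le 4\,d_H(u,v)$ for all vertices $u,v$ of $H$.
\end{claim}

\begin{proof}
Add the hubs one at a time. For a new hub $w$ and each vertex $u$ already mapped, consider the ball in $T$ of radius $4\,d_H(u,w)$ about $\varphi(u)$. Any two of these balls intersect, because
\[ d_T(\varphi(u),\varphi(v))\le 4\,d_H(u,v)\le 4\,d_H(u,w)+4\,d_H(v,w). \]
The balls are subtrees, and finitely many pairwise intersecting subtrees of a tree have a common point. Let $\varphi(w)$ be such a point.
\end{proof}

Associate with each edge $uv$ of $H$ the path in $T$ from $\varphi(u)$ to $\varphi(v)$. It has length at most $4$. An interior point of the tree edge above $U\in\mathcal L$ separates the images of the centers in $U$ from those of the other centers. By Claim~\ref{cl:walks}, this point lies on the paths of at least $f(U)$ edges of $H$. Integrating over $T$ gives
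\[ \LP(F_0)=\sum_{U\in\mathcal L}y_Uf_{F_0}(U)\le\sum_{U\in\mathcal L}y_Uf(U)\le 4\,|E(H)|\le 8\cdot 7^d\,\opt. \qedhere \]
\end{proof}

By Claim~\ref{cl:pad} and Lemmas~\ref{lem:oc}, \ref{lem:round} and~\ref{lem:lp}, the number of relays placed is at most
\[ \left(2\cdot 7^d+11\cdot 39^d+16\cdot 7^d\right)\opt\le 15\cdot 39^d\,\opt. \]
This establishes our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a set of sensors in $\Real^d$ under any fixed norm, let $k\ge 1$ be an integer, and let $R\ge 1$. The algorithm $\place(X,k,R)$ runs in polynomial time and returns a placement in which every two sensors are joined by $k$ internally vertex-disjoint paths. It uses at most $15\cdot 39^d$ times the minimum number of relays.
\end{theorem}

\section{Concluding Remarks}
\label{sec:conc}

The ratio remains constant if all nodes must occupy distinct positions. Replace each relay $p$ of the output by a \emph{cloud}, the union of two sets that both contain $p$: a maximal subset of $D(p,1)$ with pairwise distances greater than $1/4$, and a maximal subset of $D(p,R)$ with pairwise distances greater than $R/4$. A cloud has at most $2\cdot 9^d$ points. Since balls are connected, it is connected by hops of length at most $R/2$. It comes within $1/4$ of every sensor adjacent to $p$, and within $R/4$ of every relay adjacent to $p$. These adjacencies survive when each cloud point is moved by less than $1/4$, so the positions can be made distinct. Disjoint paths through relays become disjoint paths through clouds.

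We also obtain ratio $O(k)$ for the stricter variant of Bredin et al.~\cite{BDHR}, in which the whole network must be $k$-connected. Their bound is $O(k^4)$. Following their use of coincident relays, build every link of our solution $k$ times, and suppose fewer than $k$ nodes are deleted. The surviving sensors of the padded instance remain connected. Every relay position along a link keeps a relay, and by (P1) a surviving relay at a center is adjacent to a surviving sensor of the padded instance. So the network remains connected. The optimum of this variant is at least $\opt$, and the ratio follows. We do not know whether a constant ratio is possible here.

Kamma and Nutov~\cite{KN} also consider a separate requirement for each pair of sensors. Our proof does not extend to that setting. The separations formed in Lemma~\ref{lem:skew} need not separate any pair with a high requirement, so uncrossing can fail. Whether this more general problem has a constant-factor approximation is left open.

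\end{document}
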